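\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coeff}{coeff}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title[Double points and volumes of stable surfaces]{On double points and volumes of stable surfaces with one cyclic quotient singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torres bounded the resolution chain of a stable surface with one cyclic quotient singularity in terms of the volume and a number $\delta$, which she computed by classifying certain exceptional divisors. We give a short proof of the bounds and of the classification. The divisors in question lie over double points of an image of the chain, and connectedness of the chain dictates how such points are blown up. The orbifold Bogomolov--Miyaoka--Yau inequality is not needed. We also reprove her criterion for the accumulation of volumes of surfaces with one generalized T-singularity, and show that in its setting the accumulation points are integers.
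\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the relation between the volume $K^2$ of a complex stable surface and its singularities. Stable surfaces compactify the moduli space of surfaces of general type \cite{KSB}, and their volumes satisfy the descending chain condition \cite{A}. The volumes can nevertheless accumulate, as Blache showed \cite{B}. Alexeev and Liu proved that the accumulation points are rational \cite{AL}.

Effective bounds for T-singularities were obtained by Rana \cite{R}, Rana and Urz\'ua \cite{RU}, Evans and Smith \cite{ES}, and Figueroa, Rana and Urz\'ua \cite{FRU}. Torres \cite{T} extended the method of \cite{RU} to one arbitrary cyclic quotient singularity and applied it to accumulation points. Our aim is to give simpler proofs of her two theorems.

Let $W$ be a normal projective surface with $K_W$ ample and exactly one singular point, of type $\frac1n(1,q)$. Let $\phi\colon X\to W$ be the minimal resolution, with exceptional chain $C=C_1+\dots+C_r$, where $C_j^2=-b_j$ and $n/q=[b_1,\dots,b_r]$. Let $0<q'<n$ be the inverse of $q$ modulo $n$. Let $\pi\colon X\to S$ be a birational morphism to a minimal surface. It consists of $m$ blow-ups, whose exceptional curves have total transforms $E_1,\dots,E_m$ on $X$. As in \cite{ES}, we call $E_i$ \emph{bad} if $E_i\cdot C=1$. We write $\delta$ for the number of bad divisors.

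\begin{definition}[cf.\ {\cite[Def.~3.4]{T}}]\label{types}
The divisor $E_i$ has a \emph{long diagram} if its support consists of one $(-1)$-curve $F$ with $F\cdot C=2$ and some, but not all, of the components of $C$, as in one of the rows below. Here $k,l\geq1$, the index $j$ satisfies $j>l$, and the numbering of $C$ may be reversed.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l|c}
type & components of $C$ in $E_i$ & their entries & $F$ meets & weight\\ \hline
(i) & $C_1,\dots,C_l$ & all $2$ & $C_1,\ C_j$ & $l$\\
(ii) & $C_1,\dots,C_l$ & all $2$ & $C_l,\ C_j$ & $1$\\
(iii) & $C_1,\dots,C_l,\ C_{r-k+1},\dots,C_r$ & $b_l=k+2$, others $2$ & $C_l,\ C_r$ & $k+1$\\
(iv) & $C_1,\dots,C_l,\ C_{r-k+1},\dots,C_r$ & $b_r=2$ & $C_1,\ C_r$ & $k+l$
\end{tabular}
\end{center}
In type (iii) we take $l\geq2$, since the case $l=1$ belongs to type (iv).
\end{definition}

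\begin{theorem}[cf.\ {\cite[Thm.~1.1 and Lemma~3.11]{T}}]\label{main}
We have
\begin{equation}\label{sum}
\sum_{j=1}^r(b_j-2)\leq 2(K_W^2-K_S^2)+2\,\frac{2(n-1)-q-q'}{n}+\delta-\pi^*K_S\cdot C
\end{equation}
and
\begin{equation}\label{length}
r\leq 13K_W^2-2K_S^2+31-\frac{2+q+q'}{n}+\delta-\pi^*K_S\cdot C.
\end{equation}
Every bad divisor has a long diagram, and $\delta$ is the sum of the weights of the bad divisors that are maximal under inclusion. There are at most two of these. If there are two, they lie at opposite ends of $C$ and each has type \textup{(i)} or \textup{(ii)}.
\end{theorem}

Thus $\delta=0$ if there is no maximal bad divisor; $\delta=l$, $1$, $k+1$ or $k+l$ if there is one; and $\delta=l+k$, $l+1$ or $2$ if there are two, containing $l$ and $k$ components of $C$. These are the cases (A)--(D) of \cite[Lemma~3.11]{T}. In \cite{T} the constant in \eqref{length} is $38$.

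The second theorem needs more notation. For a chain $b=[b_1,\dots,b_r]$ put
\[
L(b)=[2,b_1,\dots,b_{r-1},b_r+1],\qquad R(b)=[b_1+1,b_2,\dots,b_r,2].
\]
Let $\B(b)$ be the set of chains obtained from $b$ by $t\geq0$ \emph{steps} $L$ or $R$. Let $b^{(u)}=[b,1,b,\dots,1,b]$ consist of $u+1$ copies of $b$ joined by $u$ $(-1)$-curves.

\begin{definition}[\cite{T}]
A chain $b$ with entries $\geq2$ is \emph{admissible for chains} if every $b^{(u)}$ is negative definite.\footnote{In \cite[Def.~1.4]{T} this is expressed by the positivity of the leading minors $p_i$. The recursion there should be read as $p_{i+1}=a_{i+1}p_i-p_{i-1}$.} In that case let $b^u$ be obtained from $b^{(u)}$ by contracting $(-1)$-curves until none is left. The \emph{generalized T-singularities of center $b$} are those whose chain lies in $\B(b^u)$ for some $u\geq0$.
\end{definition}

\begin{theorem}[cf.\ {\cite[Thm.~1.9]{T}}]\label{acc}
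Let $\{W_k\}$ be a sequence of surfaces as above, each with a generalized T-singularity of the same center $b$ and with $K_{S_k}$ nef. The set $\{K_{W_k}^2\}$ has an accumulation point if and only if the following holds.
\begin{itemize}
\item[$(*)$] For $k$ in some infinite set, $K_{S_k}^2$ is constant, the chains of the $W_k$ are distinct elements of a single set $\B(b^u)$, and $X_k$ contains a $(-1)$-curve meeting both ends of the chain.
\end{itemize}
Moreover, every accumulation point is a positive integer.
\end{theorem}

The last assertion gives a partial answer to a question at the end of \cite{T}.

We keep from \cite{R,RU,T} the idea of estimating $\sum E_i\cdot C$ from below. Most of the work in \cite{T} goes into the bad divisors, which are studied on $X$ by examining the possible positions of a $(-1)$-curve and then tracking multiplicities of components. We work in the opposite direction. A bad divisor lies over a double point of an image of $C$. We follow the classical resolution of that point, and a connectedness rule (Lemma~\ref{rules}) produces the four diagrams together with their weights. For \eqref{length} we use $r<h^{1,1}(X)$ in place of the orbifold Bogomolov--Miyaoka--Yau inequality; see also Remark~\ref{noethergap}. Theorem~\ref{acc} then follows from the invariance of $n-q-q'$ under $L$ and $R$. The proofs use only the classical theory of surfaces, as in \cite{BHPV}.

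\section{Preliminaries}

Write
\[
H=\phi^*K_W=K_X+\Delta,\qquad \Delta=\sum d_jC_j,\quad 0\leq d_j<1.
\]
The divisor $H$ has degree zero on each $C_j$ and positive degree on every other curve. Recall that $n$, $q$, $q'$ are the determinants of the chains $[b_1,\dots,b_r]$, $[b_2,\dots,b_r]$, $[b_1,\dots,b_{r-1}]$, and that $d_1=1-(1+q)/n$ and $d_r=1-(1+q')/n$. Put
\[
\sigma=K_X\cdot C=\sum(b_j-2),\qquad \theta=d_1+d_r=2-\frac{2+q+q'}{n},\qquad \lambda=\pi^*K_S\cdot C.
\]
Adjunction gives $\Delta\cdot(K_X+C)=-\theta$, and $H\cdot C=0$ gives $\Delta\cdot C=-\sigma$. Hence
\begin{equation}\label{volume}
K_W^2=H\cdot K_X=K_S^2-m+\sigma-\theta.
\end{equation}
Since $H-\pi^*K_S=\Delta+\sum E_i$ is effective, we also have
\begin{equation}\label{nef}
K_W^2\geq H\cdot\pi^*K_S\geq K_S^2\geq0\qquad\text{if $K_S$ is nef.}
\end{equation}

Consider any factorization $X\xrightarrow{g}Y\to S$ of $\pi$ into birational morphisms with $Y$ smooth. On every such $Y$ we denote the reduced divisor $g_*C$ by $D$. We call a point $y\in Y$ \emph{marked} if $g$ is not an isomorphism over $y$. In that case $g$ factors through the blow-up of $y$, so marked points may be blown up in any order. Let $E_y$ and $G_y$ be the total and strict transforms on $X$ of the exceptional curve of this blow-up. The divisors $E_y$ are precisely $E_1,\dots,E_m$. Any two of them are disjoint or nested, and those contained in $E_y$ come from $y$ and the marked points infinitely near to it.

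\begin{lemma}\label{double}
Every marked point $y$ is a singular point of $D$. We have $E_y\cdot C\geq1$, and $E_y$ is bad if and only if $\mult_yD=2$ and $G_y\subset C$.
\end{lemma}

\begin{proof}
For any $\mathbb{Q}$-divisor $B$ on $X$, the projection formula gives
\[
E_y\cdot B=\mult_y(g_*B)-\coeff_{G_y}B.
\]
The divisor $E_y$ contains a $(-1)$-curve, which is not in $C$. So $0<H\cdot E_y=-1+E_y\cdot\Delta$, and therefore
\[
1<E_y\cdot\Delta\leq\mult_y(g_*\Delta)\leq\mult_yD.
\]
The other assertions follow by taking $B=C$.
\end{proof}

By a \emph{node} we mean an ordinary double point.

\begin{lemma}\label{rules}
The following hold on every $Y$.
\begin{itemize}
\item[(a)] A singular point of $D$ that is not a node is marked.
\item[(b)] A $(-1)$-curve in $D$ contains a marked point.
\item[(c)] There is no decomposition $D=A+B$ with $A,B>0$ in which every point of $A\cap B$ is a marked node of $D$. In particular, $D$ is connected.
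\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) hold because $C$ is nodal and contains no $(-1)$-curve. Part (c) holds on $X$, where $C$ is connected and no point is marked. So it suffices to show that a decomposition as in (c) gives another one after blowing up a marked point $y$. Let $F$ be the exceptional curve, and keep the names $A,B$ for the strict transforms.

If $F\not\subset D$, take $A$ and $B$. If $F\subset D$ and $y$ lay on only one of $A,B$, add $F$ to that one. Otherwise $F\subset D$, and the singular points of $D$ on $F$ are the two nodes $F\cap A$ and $F\cap B$. By (b) and Lemma~\ref{double} one of them is marked, say $F\cap B$. Then take $A+F$ and $B$.
\end{proof}

We also need a case of the Noether inequality of Tsunoda and Zhang \cite{TZ} (see also \cite[\S1]{L}). We include a proof. Put $p_g=p_g(X)$.

\begin{lemma}\label{noether}
If $p_g\geq3$, then $K_W^2\geq(p_g-1)^2/(p_g+1)$. In all cases, $10p_g\leq12K_W^2+20$.
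\end{lemma}

\begin{proof}
There is nothing to prove if $p_g\leq2$. Let $a=p_g-1\geq2$, so that $K_S$ is nef and $\kappa(S)\geq1$. If $S$ is of general type, then \eqref{nef} and Noether's classical inequality give $K_W^2\geq K_S^2\geq2p_g-4\geq a$.

Otherwise $X$ has an elliptic fibration, with general fiber $f$. Canonical divisors are vertical, so the moving part of $|K_X|$ comes from a linear series of dimension $a$ on the base. Thus $K_X\equiv af+V$ with $V$ effective and vertical. As $\Delta\cdot f=H\cdot f>0$, some $C_j$ is horizontal, and then $b_j-2=K_X\cdot C_j\geq a$. From $H\cdot C_j=0$ we get $b_jd_j\geq b_j-2$, so $d_j\geq a/(a+2)$. Hence
\[
K_W^2=H\cdot K_X\geq aH\cdot f\geq ad_j\geq\frac{a^2}{a+2}.
\]
Finally, $12a^2/(a+2)\geq10(a-1)=10p_g-20$, because $a^2-5a+10>0$.
\end{proof}

\section{Bounds for one cyclic quotient singularity}

We describe the fiber of $X\to Y$ first over a marked node, and then over the other double points that give bad divisors. Curves keep their names under strict transform.

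\begin{lemma}\label{node}
Let $y$ be a marked node of $D$. The fiber over $y$ is a chain joining the two branches. It consists of a $(-1)$-curve $F$ with $F\cdot C=2$ and $s\geq0$ components of $C$, and it contains exactly $s$ bad divisors. The curves on either side of $F$, if there are any, form an end segment of $C$ whose extreme curve meets $F$. If $F$ meets one of the branches, then that branch is blown up $s+1$ times and the $s$ curves are $(-2)$-curves.
\end{lemma}

\begin{proof}
Blow up $y$. If the new curve is not in $D$, then $D$ is smooth along it, so it has no marked point and we stop. If it is in $D$, then it contains exactly two singular points of $D$, both nodes. At least one is marked by Lemma~\ref{rules}(b), and at most one by Lemma~\ref{rules}(c). We repeat the argument at that node.

So the fiber comes from $s+1$ successive blow-ups of nodes. The first $s$ exceptional curves lie in $C$ and give bad divisors by Lemma~\ref{double}. The last one is $F$. A curve of the fiber adjacent to $F$ has only one neighbor in $C$, so it is an end of $C$. If $F$ meets a branch, then all $s+1$ nodes lay on that branch, and each of the first $s$ exceptional curves was blown up exactly once.
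\end{proof}

\begin{proposition}\label{class}
A bad divisor $E_y$ has a long diagram, and its weight is the number of bad divisors contained in it. Type \textup{(iv)} occurs only when $y$ is a node.
\end{proposition}

\begin{proof}
By Lemma~\ref{double}, $y$ is a double point of $D$ and $G_y\subset C$. If $y$ is a node, Lemma~\ref{node} applies with $s\geq1$. It gives type (i) if one side of $F$ is empty. Otherwise it gives type (iv), where $C_r$ is the next to last exceptional curve. In both cases the weight is $s$.

Suppose that $y$ is not a node. Write $Z$ for the curve $D$ on $Y$ and for its strict transforms. Blowing up $y$ gives the case $h=1$ of the following situation: the exceptional curves $F_1,\dots,F_h$ form a chain contained in $D$, the curve $Z$ meets only the last of them, and $Z\cdot F_h=2$.

If $Z$ is singular at a point of $F_h$, then that point is double on $Z$ and triple on $D$. It is therefore marked, and its divisor is not bad. Blowing it up separates $Z$ from $F_1+\dots+F_h$. Since $D$ is connected, the new curve $F_{h+1}$ lies in $D$, and we are in the same situation with $h+1$.

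We thus reach a stage $h=l$ at which $Z$ is smooth along $F_l$. The chain $F_1,\dots,F_l$ is then $[2,\dots,2,1]$. Its nodes are unmarked by Lemma~\ref{rules}(c), so its marked points lie in $Z\cap F_l$. There are two cases. In both, $F_1,\dots,F_l$ will become the end segment $C_1,\dots,C_l$.

\smallskip
\textbf{Case (1).} \emph{$Z$ meets $F_l$ at two points.} Then $l\geq2$, since $y$ is not a node. At most one of the two points is marked, by Lemma~\ref{rules}(c). So on $X$ the curve $F_l$ meets the rest of $C$ at $F_{l-1}\cap F_l$ and at an unmarked point of $Z\cap F_l$. As $C$ is a chain, it can meet it nowhere else. Hence the other point of $Z\cap F_l$ is marked, and the $(-1)$-curve $F$ over it meets $F_l$. By Lemma~\ref{node}, the rest of the fiber over that point is an end segment of $k\geq0$ $(-2)$-curves, the fiber contains $k$ bad divisors, and $F_l^2=-(k+2)$ on $X$. This is type (ii) if $k=0$ and type (iii) if $k>0$. Counting $E_y$ itself, there are $k+1$ bad divisors.

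\smallskip
\textbf{Case (2).} \emph{$Z$ is tangent to $F_l$.} The point of tangency is marked. After blowing it up, the new curve $F$ and the curves $F_l$ and $Z$ pass through one point $z$ with distinct tangents.

Suppose that $F\subset D$. Then $z$ is marked, and blowing it up makes $F$, $F_1+\dots+F_l$ and $Z$ pairwise disjoint. By Lemma~\ref{rules}(c), the curve joining them lies in $D$ and its three nodes are unmarked. It then has three neighbors in $C$, which is impossible.

So $F\not\subset D$, and $z$ is a node of $D$, unmarked by Lemma~\ref{rules}(c). No marked point remains over $y$. This is type (ii), with $F$ passing through $C_l\cap C_{l+1}$, and $E_y$ is the only bad divisor over $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The maximal bad divisors are pairwise disjoint. Each contains an end of $C$, and those of types (iii) and (iv) contain both ends. So the assertions about $\delta$ follow from Proposition~\ref{class}.

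By Lemma~\ref{double}, $\sigma-\lambda=\sum E_i\cdot C\geq2m-\delta$. Eliminating $\sigma$ with \eqref{volume} gives
\begin{equation}\label{m}
m\leq K_W^2-K_S^2+\theta+\delta-\lambda.
\end{equation}
Substituting this into $\sigma=K_W^2-K_S^2+\theta+m$ proves \eqref{sum}.

The classes $H,C_1,\dots,C_r$ are linearly independent, so Noether's formula gives
\[
r+1\leq h^{1,1}(X)=10+10p_g-8h^1(\mathcal{O}_X)-K_X^2\leq10+10p_g-K_S^2+m.
\]
By Lemma~\ref{noether}, $r\leq12K_W^2+29-K_S^2+m$. Together with \eqref{m}, this is \eqref{length}.
\end{proof}

The proofs of \eqref{sum} and of the assertions about $\delta$ work in any characteristic, as do those in \cite{T}.

\begin{remark}\label{noethergap}
The proof of the length bound in \cite{T} quotes the Noether inequality in the form $\chi(\mathcal{O}_W)\leq K_W^2+3$. A familiar example shows that this form can fail. Take an elliptic surface over $\mathbb{P}^1$ with $\chi=N\geq5$, irreducible fibers and a section $\Gamma$, and contract $\Gamma$. Then $H=\frac{N-2}{N}(\Gamma+Nf)$, so $K_W$ is ample and $K_W^2=N-4+4/N<\chi-3$. Theorem~\ref{main} shows that the bound stated in \cite{T} is nevertheless correct.
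\end{remark}

\section{Accumulation points for one generalized T-singularity}

Following \cite{T}, a \emph{core} is a chain $[e_1]$ with $e_1\geq4$, or a longer chain with all entries $\geq2$ and both ends $\geq3$. The next lemma is a form of \cite[Thm.~4.5]{T}.

\begin{lemma}\label{core}
If $b$ is admissible for chains, then there is a core $e$ such that, for every $u\geq0$, the chain $e^u$ is a core of length at least $u+1$ and $b^u\in\B(e^u)$.
\end{lemma}

\begin{proof}
We use induction on the length of $b$, showing also that no end curve is contracted in passing from $b^{(u)}$ to $b^u$. If $b$ is a core, contracting the $u$ inserted curves already gives a core, and we take $e=b$.

Suppose that $b$ is not a core. The chain $[2,1,2]$ is not negative definite, and $[3,1,3,1,3]$ contracts to it. So $b$ has length at least two and exactly one end equal to $2$. By symmetry we may write $b=L(a)$, where $a$ has entries $\geq2$. Contracting the inserted curves of $b^{(u)}$ gives $L(a^{(u)})$. For $u\geq1$ this contains $a^{(u-1)}$, so $a$ is admissible for chains. Contractions of interior curves commute with $L$. Hence $b^u=L(a^u)$, and the core found for $a$ works for $b$.
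\end{proof}

The following invariance is implicit in \cite[Prop.~4.1]{T}. For chains grown from a single curve, see also \cite[\S2]{S}.

\begin{lemma}\label{tau}
The integer $\tau=n-q-q'-2=n(\theta-1)$ is unchanged by $L$ and $R$.
\end{lemma}

\begin{proof}
Let $N,Q,Q'$ be the three determinants attached to $R(b)$. Expanding them gives $Q'=n+q$ and $N=Q+(2n-q')$. So $N-Q-Q'=n-q-q'$. The case of $L$ is symmetric.
\end{proof}

Call a $(-1)$-curve $F\subset X$ a \emph{closing curve} if it meets $C_1$ and $C_r$ and $F\cdot C=2$. If there is one, then $0<H\cdot F=\theta-1=\tau/n$. Together with \eqref{volume}, this gives
\begin{equation}\label{closing}
\tau>0\qquad\text{and}\qquad K_W^2+\frac{\tau}{n}\in\mathbb{Z}.
\end{equation}

The argument for part (2) of the next lemma follows \cite[\S2]{RU} and \cite[Lemma~4.11]{T}.

\begin{lemma}\label{finite}
Assume that $K_S$ is nef and that $C$ is obtained from a core by $t$ steps.
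\begin{itemize}
\item[(1)] The core has length at most $13K_W^2+31$.
\item[(2)] If there is no closing curve, then $\sigma\leq4K_W^2+8$ and $r\leq15K_W^2+35$.
\item[(3)] If some $(-1)$-curve meets both $C_1$ and $C_r$, then $m\geq t$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $K_S$ is nef, Theorem~\ref{main} gives
\begin{equation}\label{rough}
\sigma\leq2K_W^2+4+\delta,\qquad r\leq13K_W^2+31+\delta.
\end{equation}
Also, every smooth projective surface birational to $S$ dominates $S$, and on it every irreducible curve of negative canonical degree is a $(-1)$-curve.

A core has no end equal to $2$. After one or more steps exactly one end equals $2$, and it determines the last step. In particular, type (iii) does not occur and there is at most one maximal bad divisor. Moreover, if $b_1=\dots=b_l=2$ with $l\geq1$, then the last $l$ steps were $L$, so $t\geq l$ and $b_r\geq l+2$.

(1) The core has length $r-t$, so by \eqref{rough} it suffices to show that $\delta\leq t$. For types (i) and (ii) we have $\delta\leq l\leq t$. For type (iv), consider the $\delta+1$ blow-ups in Lemma~\ref{node}. Each one after the first attaches a $(-2)$-curve to one end of the chain and raises the entry at the other end by one. These are $\delta$ steps $L$ or $R$ ending in $C$, so again $\delta\leq t$.

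(2) By \eqref{rough} it suffices to show that $\delta\leq2K_W^2+4$, and we may assume $\delta\geq2$. As there is no closing curve, the maximal bad divisor has type (i), with $\delta=l<j<r$. Contracting $F,C_1,\dots,C_l$ lowers the canonical degree of $C_j$ by at least $l+1$, and the result is at least $-1$. So $b_j-2\geq l$. Hence $\sigma\geq(b_j-2)+(b_r-2)\geq2\delta$, and \eqref{rough} gives $\delta\leq2K_W^2+4$.

(3) We have distinct irreducible curves $F,C_1,\dots,C_r$, each meeting the next in cyclic order, with $K\cdot F<0$ and $K\cdot C_j\leq b_j-2$. These properties alone imply that $F$ is a $(-1)$-curve. If the last step was, say, $R$, contract $F$. Then $K\cdot C_r<0$ and $K\cdot C_1\leq b_1-3$. So the same properties hold for the previous chain, with $C_r$ in place of $F$. Repeating this, we make $t$ contractions, and so $m\geq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acc}]
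Let $e$ be the core given by Lemma~\ref{core}, so that $\B(b^u)\subset\B(e^u)$.

Suppose first that $I$ is an infinite set of indices on which the volumes are bounded and the chains are distinct. By Lemma~\ref{finite}(2), all but finitely many of these $X_k$ contain a closing curve. By Lemma~\ref{finite}(1) the numbers $u$ are bounded, and by \eqref{nef} so are the integers $K_{S_k}^2$. Hence $(*)$ holds, with closing curves, on an infinite set $J\subset I$.

By Lemma~\ref{tau}, $\tau$ is constant on $J$. By \eqref{closing}, it is positive, and the numbers $K_{W_k}^2+\tau/n_k$ are bounded positive integers. After shrinking $J$ they all equal one integer $N$, and
\[
K_{W_k}^2=N-\frac{\tau}{n_k}\qquad(k\in J).
\]
Since the chains are distinct, $n_k\to\infty$. So the volumes tend to $N$ along $J$, and $N$ is an accumulation point.

Now let $v$ be any accumulation point. Choose $I$ along which the volumes are distinct and tend to $v$. Each chain occurs only finitely often on $I$, because $nK_W^2\in\mathbb{Z}$ by \eqref{volume}. So we may assume that the chains are distinct. The argument above gives $(*)$ and shows that $v=N$ is a positive integer.

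Conversely, suppose that $(*)$ holds on $I$. Each step raises $\sigma$ by one, so $\sigma=\sigma(e^u)+t$. By \eqref{volume} and Lemma~\ref{finite}(3),
\[
K_{W_k}^2\leq K_{S_k}^2+\sigma(e^u)\qquad(k\in I).
\]
The right side is constant, so the argument above applies to $I$ and gives an accumulation point.
\end{proof}

\end{document}
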